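\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_t}

\title{Double robustness of propensity weighted proportional hazards models under the null follows from one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
Observational survival studies often report a covariate adjusted proportional hazards model fitted with propensity score weights. Gabriel and colleagues showed that, when the exposure has no effect and censoring is suitably restricted, this fit is consistent if either of its two working models is correct. We give a short proof. The inequality $\log u\le u-1$ bounds the limiting gain in log likelihood from including the exposure by the average of a product of two factors. A correct outcome model makes the first factor zero, and a correct propensity score model makes the second average to zero. The same lines cover partial and full likelihood, with no martingales, expansions, information matrices or limits of nuisance estimates. For the Cox model we obtain the whole result. For parametric models we show that one part of the original statement is false: correct weights do not protect against censoring that depends on the exposure. We prove the parametric result under every other censoring mechanism it was stated for, and show that none of the excluded mechanisms can be restored.

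\section{Introduction}
Inverse probability of treatment weighting (IPTW) and regression adjustment are often used together in the hope that one will make up for errors in the other. For proportional hazards models, \citet{gabriel} showed by simulation that this hope is generally misplaced. Their theorem concerns the exception. Under the null of no causal effect, and under what they call type A censoring, the estimated log hazard ratio and the standardized survival difference tend to zero if either the propensity score model or the outcome model is correct.

Their argument builds on \citet{kong} and studies the score equations. We work with the likelihood itself. Given any parameter value with a nonzero exposure coefficient, we write down a value with coefficient zero that fits strictly better in large samples. We never need to find out what the misspecified model converges to, or whether it converges at all.

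The comparison also shows where the statement needs correcting. The better parameter value is found by moving the average exposure effect in the risk set into the baseline hazard. When censoring depends on the exposure, this average changes over time. A Cox baseline can absorb it, but a parametric baseline in general cannot.

Section~\ref{sec:not} sets out the notation and reviews earlier work. Section~\ref{sec:main} states and proves the theorem, and Section~\ref{sec:counter} gives the counterexample. Sections~\ref{sec:sum} and~\ref{sec:dis} contain a summary and a discussion. Two technical arguments are given in full in the supporting information at the end.

\section{Notation and preliminaries}\label{sec:not}
Let $T$ be the event time, $C$ the censoring time, $X$ a binary exposure and $Z$ the baseline covariates. We observe $n$ independent copies of $(\Tt,\Delta,X,Z)$, where $\Tt=\min(T,C)$ and $\Delta=I(T\le C)$. We write $\Pn$ for the sample average.

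\subsection{Terms and concepts}
\paragraph{Confounding and the null}
The potential event times satisfy $T=T(X)$ and $T(x)\indep X\mid Z$, and $0<p(X=1\mid Z)<1$. The null is $T\indep X\mid Z$, and we assume it throughout. Thus $T$ has a hazard $\lambda(t\mid Z)$ and survival function $S(t\mid Z)$ that do not involve $X$. Both estimands, the conditional log hazard ratio and $\zeta(t)=p\{T(1)>t\}-p\{T(0)>t\}$, are then zero.

\paragraph{Censoring}
We assume $T\indep C\mid X,Z$ and put $G(t\mid x,z)=p(C\ge t\mid X=x,Z=z)$. Censoring is of \textbf{type A} if
\begin{equation}\label{eq:A}
G(t\mid 1,z)=a(t)\,G(t\mid 0,z)\qquad\text{for some function } a>0 .
\end{equation}
\citet{gabriel} define type A by a censoring hazard $\alpha_0(t)+\alpha_1(t,X)+\alpha_2(t,Z)$ with $\alpha_1(t,0)=0$. This gives \eqref{eq:A} with $a(t)=\exp\{-\int_0^t\alpha_1(u,1)\,du\}$. The case $a\equiv1$ includes completely independent censoring and censoring that depends on $Z$ in any way.

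\paragraph{Weights}
A working propensity score $g(Z;\alpha)\in(0,1)$ gives the weight
\[
W_\alpha=\frac{X}{g(Z;\alpha)}+\frac{1-X}{1-g(Z;\alpha)} .
\]
We suppose that $\widehat\alpha\to\alpha^*$ in probability, and write $\widehat W=W_{\widehat\alpha}$ and $W=W_{\alpha^*}=w(X,Z)$. The propensity score model is \textbf{correct} if $g(Z;\alpha^*)=p(X=1\mid Z)$.

\paragraph{Estimators}
The working hazard is $\lambda_0(t)e^{\eta_\theta}$, where $\eta_\theta=\beta X+m(Z;\gamma)$ and $m$ need not be linear. The outcome model is \textbf{correct} if it contains $\lambda(t\mid Z)$; the true parameter value then has $\beta=0$. For the Cox model, $\theta=(\beta,\gamma)$ and
\[
L_n(\theta)=\Pn\big[\widehat W\Delta\{\eta_\theta-\log R_\theta(\Tt)\}\big],\qquad
R_\theta(t)=\Pn\big[\widehat We^{\eta_\theta}I(\Tt\ge t)\big].
\]
For a parametric model, $\lambda_0(t)=e^\kappa b(t;\nu)>0$ and $\theta=(\beta,\gamma,\kappa,\nu)$. With $h_\theta(t)=\lambda_0(t)e^{\eta_\theta}$ and $H_\theta(t)=\int_0^th_\theta$,
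\[
L_n(\theta)=\Pn\big[\widehat W\{\Delta\log h_\theta(\Tt)-H_\theta(\Tt)\}\big].
\]
Both $\beta$ and $\kappa$ range over $\mathbb R$. All the parametric families named by \citet{gabriel}, from the exponential to the flexible parametric models, have such a free scale $e^\kappa$.

The estimator $\widehat\theta$ maximizes $L_n$, whose score equations are the estimating equations of \citet{gabriel}. Let $\widehat\Lambda_0$ be the weighted Breslow estimator or the fitted parametric cumulative baseline hazard. The standardized survival difference is
\begin{equation}\label{eq:std}
\widehat\zeta(t)=\Pn\big[\exp(-Ue^{\widehat\beta})-\exp(-U)\big],\qquad U=\widehat\Lambda_0(t)e^{m(Z;\widehat\gamma)}\ge0 .
\end{equation}

\paragraph{Regularity}
The main text of \citet{gabriel} leaves regularity conditions implicit. We use the following.
\begin{itemize}
\item[(R1)] \emph{Boundedness.} With probability tending to one, $\widehat\theta$ lies in a fixed compact set $K$. If the outcome model is correct, $K$ contains the true value.
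\item[(R2)] \emph{Continuity and moments.} $W_\alpha$ is continuous in $\alpha$ on a compact neighborhood of $\alpha^*$, with supremum $\overline W$ there. For the Cox model, $\eta_\theta$ is continuous in $\theta$ and $E(\overline We^M)<\infty$, where $M=\sup_K|\eta_\theta|$. For a parametric model, $\Delta\log h_\theta(\Tt)$ and $H_\theta(\Tt)$ are continuous in $\theta$ and $E[\overline W\sup_K\{1+\Delta|\log h_\theta(\Tt)|+H_\theta(\Tt)\}]<\infty$.
\item[(R3)] \emph{Overlap of follow-up.} $\int_0^\infty E\{\lambda(t\mid Z)S(t\mid Z)\min_xG(t\mid x,Z)\}\,dt>0$. Under type A censoring this only says that $p(\Delta=1)>0$.
\end{itemize}
Covariates, weights and follow-up may all be unbounded, and $\gamma$ and $\nu$ need not be identifiable.

\subsection{Misspecified models in randomized trials}
\citet{kong} and \citet{dirienzo} showed that, under suitable censoring, tests of no treatment effect based on a misspecified Cox model can be made valid. The key observation is theirs: under the null and \eqref{eq:A}, treatment and covariates remain independent among those at risk. We use it in \eqref{eq:c}. \citet{vanlancker} explain the role of censoring with causal diagrams, and \citet{rosenblum} give related results for generalized linear models.

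The usual route from this observation to consistency has several steps. One shows that the nuisance estimates have a limit \citep{struthers,linwei}, that the limiting exposure score vanishes there, and that the limiting equations have no other root. See \citet{yeshao} for a recent account of the score calculation. \citet{gabriel} adapt this line of work to weighted fits, and appeal to the consistency of the Breslow estimator for the survival difference. Their proof is in supporting information that we have not seen, so our comparison rests on the description in their main text.

Two other ingredients below are classical. Comparing limiting likelihoods to prove consistency goes back to \citet{wald}, and reading the partial likelihood as a profile likelihood is due to \citet{johansen}. What we add is the explicit competing parameter value and the bound \eqref{eq:key}, which together settle all cases at once.

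\section{IPTW proportional hazards models under the null}\label{sec:main}
\begin{theorem}\label{thm}
Under the null and (R1)--(R3), $\widehat\beta\to0$ and $\sup_t|\widehat\zeta(t)|\to0$ in probability in each of the following cases.
\begin{itemize}
\item[(i)] The outcome model, Cox or parametric, is correct.
\item[(ii)] The propensity score model is correct, the outcome model is a Cox model, and censoring is of type A.
\item[(iii)] The propensity score model is correct, the outcome model is parametric, and censoring is of type A with $a\equiv1$.
\end{itemize}
In (ii) and (iii), $\widehat\theta$ may also be any solution of the score equations.
\end{theorem}

Let $L$ be $L_n$ with $\Pn$ replaced by $E$ and $\widehat W$ by $W$, also inside $R_\theta$. The only asymptotic fact we need is a law of large numbers, which uses neither the null nor the correctness of either model. It is proved in Section~S1.

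\begin{lemma}\label{lem}
Under (R2), $L$ is finite and continuous on $K$, and $\sup_K|L_n-L|\to0$ in probability.
\end{lemma}

\subsection{One inequality for both likelihoods}
Put $y_x(t,z)=p(X=x\mid Z=z)\,w(x,z)\,G(t\mid x,z)\,S(t\mid z)$. For a function $f(t,X,Z)$, define its weighted total over the risk set by
\[
\av{f}=E\{WI(\Tt\ge t)f(t,X,Z)\}=E\{y_0(t,Z)f(t,0,Z)+y_1(t,Z)f(t,1,Z)\}.
\]
Given $X$ and $Z$, observed events have subdensity $\lambda SG$. Hence $E\{W\Delta f(\Tt,X,Z)\}=\int\av{\lambda f}dt$, and for a parametric model $L(\theta)=\int\av{\lambda\log h_\theta-h_\theta}dt$.

For the Cox model, $L(\theta)=\int\av{\lambda\,(\eta_\theta-\log\av{e^{\eta_\theta}})}dt$. Here we keep only the times with $0<\av{\lambda}<\infty$, which carry all the events, and define
\[
h_\theta(t)=e^{\eta_\theta}\av{\lambda}\big/\av{e^{\eta_\theta}},
\]
so that $\av{h_\theta}=\av{\lambda}$ for every $\theta$.

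Now take $\theta$ with $\beta\ne0$, and a competitor $\theta^\circ$ whose exposure coefficient is zero. Write $h^\circ=h_{\theta^\circ}$ and $\rho=h_\theta/h^\circ$. For either likelihood,
\begin{equation}\label{eq:key}
L(\theta)-L(\theta^\circ)=\int\av{\lambda\log\rho-h^\circ(\rho-1)}dt
\;<\;\int\av{(\lambda-h^\circ)(\rho-1)}dt ,
\end{equation}
because $\log\rho\le\rho-1$. The inequality is strict by (R3), since $\rho(t,1,z)=e^\beta\rho(t,0,z)$ cannot equal one in both exposure groups. We next choose $\theta^\circ$ so that the right side is zero.

\subsection{Correct outcome model}
Let $\theta^\circ$ be the true value. Then $h^\circ=\lambda$; for the Cox model this is because $\av{\lambda}=\lambda_0(t)\av{e^{\eta_{\theta^\circ}}}$ for the true baseline $\lambda_0$. The first factor on the right of \eqref{eq:key} vanishes.

\subsection{Correct propensity score model}
Now $p(X=x\mid Z=z)\,w(x,z)=1$, so \eqref{eq:A} gives $y_1=a(t)y_0$. For every $f$ not involving $X$, therefore,
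\begin{equation}\label{eq:c}
\av{e^{\beta X}f}=c(t)\av{f},\qquad c(t)=\frac{1+a(t)e^\beta}{1+a(t)} .
\end{equation}
Obtain $\theta^\circ$ from $\theta$ by setting $\beta$ to zero. In case (iii), where $c$ is constant, also add $\log c$ to $\kappa$. In both cases
\[
\rho=e^{\beta X}/c(t);
\]
for the Cox model this is \eqref{eq:c} with $f=e^{m(Z;\gamma)}$. Taking $f=\lambda-h^\circ$ in \eqref{eq:c} shows that the right side of \eqref{eq:key} is zero.

\subsection{Consistency}
In all three cases the map $\theta\mapsto\theta^\circ$ is continuous, and
\[
D(\theta)=L(\theta^\circ)-L(\theta)>0\qquad\text{whenever }\beta\neq0 .
\]
We may enlarge $K$ by its image under this map. This preserves (R2), because the new points differ from old ones only by bounded changes in $\beta$ and $\kappa$.

In the sample, $L_n(\widehat\theta)\ge L_n(\widehat\theta^\circ)$. In (ii) and (iii) this holds for any solution of the score equations, since $L_n$ is concave in the only coordinates we changed, $\beta$ or $(\beta,\kappa)$. Thus, with probability tending to one,
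\[
D(\widehat\theta)\le 2\sup_K|L_n-L| ,
\]
and the right side tends to zero by Lemma~\ref{lem}. For each $\epsilon>0$, the continuous function $D$ is bounded away from zero on the compact set $K\cap\{|\beta|\ge\epsilon\}$. Hence $\widehat\beta\to0$.

Finally, $\beta\mapsto\exp(-Ue^\beta)$ has derivative $-ve^{-v}$ with $v=Ue^\beta$, and $0\le ve^{-v}\le1/e$. So \eqref{eq:std} gives $\sup_t|\widehat\zeta(t)|\le|\widehat\beta|/e$, whatever $\widehat\Lambda_0$ and $\widehat\gamma$ may be. This proves Theorem~\ref{thm}. \qed

\section{Parametric models when censoring depends on the exposure}\label{sec:counter}
Section 3.2 and Table 1 of \citet{gabriel} assert case (iii) for all type A censoring, and list the exponential model among those covered. That assertion is false.

\paragraph{A counterexample}
Let $Z$ equal $1$ or $9$ with equal probability, and let $X$ be an independent fair coin. Given $(X,Z)$, let $T$ and $C$ be independent exponential variables with rates $Z$ and $1+2X$. The null holds, censoring is of type A with $a(t)=e^{-2t}$, and a constant propensity score model is correct.

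Fit the exponential working hazard $e^{\kappa+\beta X}$. The weights are constant within exposure groups, so the fitted rate in each group is its number of events divided by its total follow-up. In a group with censoring rate $q$, this tends to
\[
\frac{E\{Z/(Z+q)\}}{E\{1/(Z+q)\}}=\frac{5q+9}{q+5},
\]
which is $7/3$ for the unexposed and $3$ for the exposed. Conditions (R1)--(R3) hold, and yet
\[
\widehat\beta\to\log(9/7),\qquad \widehat\zeta(t)\to e^{-3t}-e^{-7t/3}\neq0\quad(t>0).
\]
The exposed are censored sooner, so more of their follow-up falls in the early period when the population hazard is high. The Cox model compares the groups at equal times and is not misled.

\paragraph{The restriction is necessary}
The failure is not special to this censoring mechanism, as we prove in Section~S2.

\begin{proposition}\label{prop}
Fix the distribution of $(X,Z)$ and any type A mechanism given by a locally integrable censoring hazard, with $a\not\equiv1$. There is an event time distribution satisfying the null for which the exponential model, fitted with the true propensity score, has $\widehat\beta$ tending to a nonzero limit.
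\end{proposition}

\section{Summary}\label{sec:sum}
We have made three points. First, the two halves of double robustness under the null correspond to the two factors in \eqref{eq:key}, for partial and full likelihood alike. Second, the result for the standardized survival difference is a deterministic consequence of the result for $\widehat\beta$. Third, the theorem of \citet{gabriel} holds as stated for the Cox model and for correct parametric outcome models. For misspecified parametric models in general, it holds under exactly those type A mechanisms that do not depend on the exposure given the covariates.

\section{Discussion}\label{sec:dis}
Two conventions in Section~\ref{sec:not} cannot be dropped. A misspecified parametric model needs a free scale: fitting $e^{\beta X}$ to data with constant hazard $2$ gives $\widehat\beta\to\log2$, even without censoring. Case (i) needs a rule for choosing among solutions of the score equations. If $m(Z;\gamma)=\gamma^2Z$, then $\gamma=0$ always solves the equation for $\gamma$ and returns the unadjusted fit, which is in general confounded when the weights are wrong. When $L_n$ is concave, as for the Cox model with linear $m$, every solution is a maximizer and there is no choice to make.

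Correct weights entered the proof only by making $y_1/y_0$ free of $z$, and in case (iii) free of $t$ as well. The argument therefore also applies to stabilized weights and to overlap weights.

Our result concerns consistency under the null. Valid tests also require a suitable standard error, which we have not studied, and the warning of \citet{gabriel} about settings with a true exposure effect is unaffected.

\section*{Supporting information}
\subsection*{S1\quad Proof of Lemma~\ref{lem}}
We use the uniform law of large numbers \citep[Theorem 19.4 and Example 19.8]{vdv}. If $f_\phi$ is a function of one observation, continuous in $\phi$ on a compact set, and $E\sup_\phi|f_\phi|<\infty$, then $Ef_\phi$ is continuous and $\sup_\phi|\Pn f_\phi-Ef_\phi|\to0$ almost surely. Moreover, for each $\epsilon>0$ the family is covered by finitely many brackets $l\le f_\phi\le u$ with $E(u-l)<\epsilon$. For $f_\phi\ge0$ we may take $l\ge0$. The Glivenko--Cantelli argument, applied to each $lI(\Tt\ge t)$ and $uI(\Tt\ge t)$, then gives convergence for $f_\phi I(\Tt\ge t)$ uniformly in $\phi$ and $t$.

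Take $\phi=(\alpha,\theta)$. Since $\widehat\alpha\to\alpha^*$, dominated convergence lets us pair $\widehat W$ in a sample average with $W$ in its limit. This proves the lemma for parametric models. For the Cox model it gives
\[
\sup_{\theta,t}|R_\theta(t)-r_\theta(t)|\to0\ \text{ in probability},\qquad r_\theta(t)=\av{e^{\eta_\theta}},
\]
and only the singularity of the logarithm at zero remains.

For $\delta>0$, define $L_n^\delta$ and $L^\delta$ using $\log(\cdot+\delta)$ in place of $\log$. This function is Lipschitz, so replacing $R_\theta$ by $r_\theta$ changes $L_n^\delta$ by $o_p(1)$ uniformly. The uniform law then shows that $L^\delta$ is continuous and $\sup_K|L_n^\delta-L^\delta|\to0$.

To remove $\delta$, use $\log(1+z)\le4z^{1/4}$ and $v\le e^{-\eta}+e^{\eta}v^2$ to get
\[
0\le L_n-L_n^\delta
\le4\delta^{1/4}\,\Pn\big[\widehat W\{e^{-\eta_\theta}+e^{\eta_\theta}R_\theta(\Tt)^{-1/2}\}\big]
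\le4\delta^{1/4}\big(B_n+2B_n^{1/2}\big),
\]
where $B_n=\Pn(\overline We^M)=O_p(1)$. For the last step, note that $R_\theta(t)=\mu[t,\infty)$ for a finite measure $\mu$. Any such measure has $\mu\{t:R_\theta(t)\le u\}\le u$, so
\[
\Pn\big[\widehat We^{\eta_\theta}R_\theta(\Tt)^{-1/2}\big]=\int R_\theta^{-1/2}\,d\mu\le\int_0^{R_\theta(0)}u^{-1/2}\,du\le2B_n^{1/2}.
\]
The same bound holds for $L-L^\delta$, with $E$ in place of $\Pn$. Let $n\to\infty$ and then $\delta\to0$. \qed

\subsection*{S2\quad Proof of Proposition~\ref{prop}}
The functions $a$ and $G_0(t)=E\,G(t\mid0,Z)$ are continuous and positive, with $a(0)=1$ and $aG_0\le1$. For $s>0$, let $T$ be independent of $(X,Z,C)$, with hazard $2$ before time $s$ and $1$ afterwards. The fitted rate in group $x$ is the ratio of weighted events to weighted follow-up, and tends to
\[
1+\frac{\int_0^sa^xG_0S\,dt}{\int_0^\infty a^xG_0S\,dt}.
\]
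The limits for $x=0$ and $x=1$ agree exactly when $u(s)=v(s)$, where
\[
u(s)=\frac{\int_0^saG_0e^{-2t}\,dt}{\int_0^sG_0e^{-2t}\,dt},\qquad
v(s)=\frac{\int_s^\infty aG_0e^{-t}\,dt}{\int_s^\infty G_0e^{-t}\,dt}.
\]
Differentiation gives $u'=k_1(a-u)$ and $v'=k_2(v-a)$ for positive functions $k_1$ and $k_2$. If $u=v$ for every $s$, then $(k_1+k_2)(a-u)=0$. So $a=u$ and $u'=0$, which forces $a\equiv1$. Hence the two limits differ for some $s$. \qed

\begin{thebibliography}{99}
\bibitem[DiRienzo and Lagakos(2001)]{dirienzo}
DiRienzo, A. G. and Lagakos, S. W. (2001). Effects of model misspecification on tests of no randomized treatment effect arising from Cox's proportional hazards model. \emph{Journal of the Royal Statistical Society, Series B} 63, 745--757.

\bibitem[Gabriel et~al.(2023)]{gabriel}
Gabriel, E. E., Sachs, M. C., Waernbaum, I., Goetghebeur, E., Blanche, P. F., Vansteelandt, S., Sj\"olander, A. and Scheike, T. (2023). Propensity weighting plus adjustment in proportional hazards model is not doubly robust. arXiv:2310.16207.

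\bibitem[Johansen(1983)]{johansen}
Johansen, S. (1983). An extension of Cox's regression model. \emph{International Statistical Review} 51, 165--174.

\bibitem[Kong and Slud(1997)]{kong}
Kong, F. H. and Slud, E. (1997). Robust covariate-adjusted logrank tests. \emph{Biometrika} 84, 847--862.

\bibitem[Lin and Wei(1989)]{linwei}
Lin, D. Y. and Wei, L. J. (1989). The robust inference for the Cox proportional hazards model. \emph{Journal of the American Statistical Association} 84, 1074--1078.

\bibitem[Rosenblum and van der Laan(2009)]{rosenblum}
Rosenblum, M. and van der Laan, M. J. (2009). Using regression models to analyze randomized trials: asymptotically valid hypothesis tests despite incorrectly specified models. \emph{Biometrics} 65, 937--945.

\bibitem[Struthers and Kalbfleisch(1986)]{struthers}
Struthers, C. A. and Kalbfleisch, J. D. (1986). Misspecified proportional hazard models. \emph{Biometrika} 73, 363--369.

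\bibitem[van der Vaart(1998)]{vdv}
van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Van Lancker et~al.(2020)]{vanlancker}
Van Lancker, K., Dukes, O. and Vansteelandt, S. (2020). Principled selection of baseline covariates to account for censoring in randomized trials with a survival endpoint. arXiv:2007.08190.

\bibitem[Wald(1949)]{wald}
Wald, A. (1949). Note on the consistency of the maximum likelihood estimate. \emph{Annals of Mathematical Statistics} 20, 595--601.

\bibitem[Ye and Shao(2018)]{yeshao}
Ye, T. and Shao, J. (2018). Robust tests for treatment effect in survival analysis under covariate-adaptive randomization. arXiv:1811.07232.
\end{thebibliography}

\end{document}
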